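\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\PrL}{\mathcal{P}\mathrm{r}^{\mathrm{L}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ins}{Ins}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LFun}{LFun}
\DeclareMathOperator{\Sect}{Sect}
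\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Continuity and base change on ind-geometric stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main results of Cautis and Williams on ind-coherent sheaves on ind-geometric stacks: the comparison with the ind-completion of coherent sheaves, the continuity of $!$-pullback and sheaf Hom, and the compatibility of these functors with pushforward. The proof also shows that continuity and base change need no coherence or boundedness hypotheses.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ind-geometric stacks were introduced by Cautis and Williams \cite{CW} as a setting for coherent sheaves on quotients of infinite-dimensional derived ind-schemes, such as those used to construct Coulomb branches. In this generality $\IndCoh(X)$ is not defined as an ind-completion. One anticompletes the categories of quasi-coherent sheaves on the geometric substacks of $X$ and then passes to a colimit. The main task is to show that the result behaves as its name suggests.

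No single statement of \cite{CW} is labelled as the main theorem. Its principal results about sheaves on ind-geometric stacks, announced in its introduction, are the comparison of $\IndCoh(X)$ with $\Ind(\Coh(X))$, the continuity of $!$-pullback and sheaf Hom, and their compatibility with pushforward. We prove all of these, in the following form. The terminology is recalled in Section~\ref{sec:conv}.

\begin{Theorem}\label{thm:main}
All stacks below are ind-geometric stacks over a Noetherian base $k$. In (3) and (4), $k$ is an ordinary ring of finite global dimension.
\begin{enumerate}
\item If $X$ is reasonable, the functor $\Ind(\Coh(X)) \to \IndCoh(X)$ is fully faithful and preserves compact objects. If $X$ is coherent it is an equivalence, and it identifies $\Ind(\Coh(X)^{\leq 0})$ and $\Ind(\Coh(X)^{\geq 0})$ with $\IndCoh(X)^{\leq 0}$ and $\IndCoh(X)^{\geq 0}$.

\item Let $X$ and $Y$ be reasonable, and let $f: X \to Y$ be ind-proper and almost ind-finitely presented. Then $f^!$ is continuous. For any Cartesian square
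\begin{equation}\label{eq:square}
\begin{CD}
X' @>{f'}>> Y' \\
@V{h'}VV @VV{h}V \\
X @>{f}>> Y
\end{CD}
\end{equation}
with $h$ of ind-finite cohomological dimension, the Beck-Chevalley map $h'_* f'^! \to f^! h_*$ is an isomorphism.

\item Let $Z$ be reasonable and $\cF \in \Coh(Z)$. For any $X$, the right adjoint $e^R_{\cF,X}$ of $e_{\cF,X} = - \boxtimes \cF: \IndCoh(X) \to \IndCoh(X \times Z)$ is continuous. For any $h: X \to Y$ of ind-finite cohomological dimension, the Beck-Chevalley map $h_* e^R_{\cF,X} \to e^R_{\cF,Y}(h \times \id_Z)_*$ is an isomorphism.

\item Let $X$ be reasonable and $\cF \in \Coh(X)$. Then $\cHom(\cF,-)$ is continuous, and for $f$ as in (2) the map $f_* \cHom(\cF, f^!(-)) \to \cHom(f_*\cF,-)$ is an isomorphism.
\end{enumerate}
\end{Theorem}

The four parts contain, in order, \cite[Prop.~5.30]{CW}, \cite[Props.~6.6, 6.8]{CW}, \cite[Props.~7.44, 7.48]{CW}, and \cite[Cor.~7.45, Prop.~7.52]{CW}. There continuity and base change are proved when the stacks involved, including the relevant fiber products, are coherent. The theorem also implies the bounded below variants \cite[Props.~6.9, 7.49, 7.53]{CW}, which are stated there without proof. We do not revisit the compatibilities with $*$-pullback, which \cite{CW} proves for geometric stacks, or the commutation of these adjoints with a further external product.

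\subsection{Technical overview}
The category $\IndCoh(X)$ is built in two steps, and we prove one formal statement about each.

The first is that the right adjoint of a bounded functor between anticomplete categories is continuous as soon as it is continuous on coconnective objects (Proposition~\ref{prop:anti}). The proof applies the universal property of anticompletion to a comma category. We give this category a t-structure whose compatibility with filtered colimits is exactly the hypothesis on the adjoint. The same argument shows that coherent sheaves are compact.

The second is that continuity of right adjoints and Beck-Chevalley isomorphisms pass to filtered colimits (Proposition~\ref{prop:colim}). The reason is that such a colimit is a category of systems modulo the eventually zero systems, and a termwise functor preserves the property of being eventually zero.

After a \v{C}ech argument supplies continuity on coconnective objects, base change is thus reduced in one step to its quasi-coherent counterpart on geometric stacks. By comparison, \cite{CW} proves the base change in (2) through five successive cases and that in (3) through four more, checking the coherence of auxiliary fiber products along the way. It deduces (1) from Lurie's structure theorem \cite[Thm.~C.6.7.1]{SAG}, and its geometric foundations use Tannaka duality twice. We need neither of these theorems, and we use coherence only to see that coherent sheaves generate. From \cite{CW} we take only definitions. The foundational facts we need are proved in Sections~\ref{sec:geom} and~\ref{sec:ind}.

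\subsection{Relations to existing literature}
Part (1) goes back to Krause \cite{Kra} for Noetherian schemes and to \v{S}\v{t}ov\'{\i}\v{c}ek \cite{Sto} for locally coherent abelian categories. General forms appear in \cite[Sec.~6]{BZNP} and \cite[Sec.~C.6.7]{SAG}. In finite type, (2) is due to Gaitsgory \cite{Gai} for schemes and to Gaitsgory and Rozenblyum \cite[Prop.~2.9.2]{GR} for ind-schemes. Raskin \cite[Sec.~6]{Ras} treats ind-coherent sheaves on ind-schemes of infinite type. The usual route to continuity in this literature is compact generation. We have not found parts (2) and (3) of Proposition~\ref{prop:anti} elsewhere, though the t-structure in their proof is modelled on the gluing construction of \cite{BBD}.

Proposition~\ref{prop:colim} may be known to experts, and its proof imitates the passage from prespectra to spectra. The closest work we know is that of Gei\ss{} \cite{Gei}, who builds adjoints on cofiltered limits of categories from termwise adjoints, assuming continuity of transition functors. Functors with continuous right adjoints are studied systematically in \cite{Efi}.

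The supporting arguments are adaptations of known ones. The totalization argument of Lemma~\ref{lem:cech} is standard for pushforward (cf.\ \cite[App.~A]{HLP}), and the affine case of $f^!$ is \cite[Lem.~6.4.1.5]{SAG}. Lemma~\ref{lem:closed} is \cite[Prop.~3.22]{CW} with a different proof. Lemma~\ref{lem:trunc} follows the argument of \cite[Prop.~5.27]{CW}, and Section~\ref{sec:ind} condenses parts of \cite[Sec.~1.3]{GR} and \cite[Secs.~3--5]{CW}.

\section{Conventions}\label{sec:conv}

We follow the terminology of \cite{CW}. Categories are $\infty$-categories, t-structures are indexed cohomologically, and rings are connective $E_\infty$-algebras over $k$. Filtered diagrams are indexed by directed posets, which loses no generality \cite[Prop.~5.3.1.18]{HTT}.

\begin{itemize}
\item A \emph{t-category} is a presentable stable category $\cC$ with an accessible, right complete t-structure such that $\cC^{\geq 0}$ is closed under filtered colimits. We write $\cC^+ = \bigcup \cC^{\geq n}$, and $\widehat{\cC} = \lim \cC^{\geq n}$ for the left completion. An exact functor is \emph{continuous} if it preserves filtered (hence all) colimits, \emph{almost continuous} if its restriction to $\cC^{\geq 0}$ preserves filtered colimits, and \emph{bounded} if it is left and right t-exact up to shifts.

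\item Write $\LFun^b$ for bounded continuous functors. A t-category $\cC$ is \emph{anticomplete} if
\begin{equation}\label{eq:anti}
\LFun^b(\cC,\cE) \xrightarrow{\sim} \LFun^b(\cC,\widehat{\cE})
\end{equation}
for every t-category $\cE$.

\item We write $F^R$ and $F^L$ for adjoints. A commutative square $HF' \cong FH'$ is \emph{adjointable} if the Beck-Chevalley map $H'F'^R \to F^RH$ is an isomorphism. If $H$ and $H'$ have left adjoints, this holds if and only if the conjugate map $H^LF \to F'H'^L$ is an isomorphism.

\item A \emph{geometric stack} is an fpqc stack $X$ with affine diagonal and a flat cover $\Spec A \to X$. It is \emph{truncated} if $A$ can be chosen truncated, and \emph{coherent} if $A$ can be chosen coherent and $\QCoh(X)^\heartsuit$ is compactly generated. A morphism is a \emph{closed immersion} if it is one after restriction to ordinary rings, is \emph{proper} if it is a relative proper algebraic space, and is of \emph{finite cohomological dimension} if its pushforward is bounded. A morphism of stacks $X \to Y$ is \emph{almost finitely presented} (or almost ind-finitely presented) if
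\begin{equation}\label{eq:afp}
\colim X(A_i) \xrightarrow{\sim} X(A) \times_{Y(A)} \colim Y(A_i)
\end{equation}
for all $n$ and all filtered colimits $A \cong \colim A_i$ of $n$-truncated rings.

\item For geometric $X$, $\IndCoh(X)$ is the anticomplete t-category with left completion $\QCoh(X)$. Thus $\IndCoh(X)^+ \cong \QCoh(X)^+$, and bounded continuous functors lift uniquely from $\QCoh$ to $\IndCoh$. For truncated $X$, $\Coh(X)$ is the category of bounded almost perfect sheaves.

\item An \emph{ind-geometric stack} is an fpqc sheaf on truncated rings with a \emph{presentation} $X \cong \colim X_\alpha$ as a filtered colimit of truncated geometric stacks along closed immersions. Here geometric stacks are restricted to truncated rings. We call $X$ \emph{reasonable} if the transition maps can be chosen almost finitely presented, and \emph{coherent} if moreover the terms can be chosen coherent. A \emph{substack} is a closed immersion from a truncated geometric stack. A morphism is \emph{ind-proper} (resp.\ of \emph{ind-finite cohomological dimension}) if all maps between substacks lying over it are proper (resp.\ of finite cohomological dimension), or equivalently if one such map out of each term of a presentation is \cite[Def.~4.13]{CW}.

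\item For ind-geometric stacks, $\Coh$, $\IndCoh$, pushforward, and $\boxtimes$ are defined by left Kan extension from correspondences of truncated geometric stacks \cite[Defs.~5.3, 5.16, 7.29]{CW}. We unwind this in Proposition~\ref{prop:level}. For ind-proper $f$ one sets $f^! = (f_*)^R$, and one sets $\cHom(\cF,-) = e^R_{\cF,X}\Delta_{X*}$. A sheaf lies in $\IndCoh(X)^{\geq 0}$ if its $!$-pullback to every substack is coconnective.
\end{itemize}

We use flat descent and the elementary properties of geometric stacks and their truncations $\tau_{\leq n}$ from \cite[Ch.~9]{SAG}, along with three standard facts.

\begin{itemize}
\item[(A)] Morphisms of geometric stacks of finite cohomological dimension include affine and proper morphisms, and are stable under base change. Quasi-coherent pushforward along them is continuous and satisfies base change and the projection formula \cite[Secs.~3.4.2, 9.1.5]{SAG}, \cite[App.~A]{HLP}.

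\item[(B)] If $V$ is a proper, almost finitely presented algebraic space over $\Spec A$, then $\QCoh(V)$ is compactly generated by perfect complexes, and these push forward to almost perfect $A$-modules \cite[Prop.~9.6.1.1, Thm.~5.6.0.2]{SAG}.

\item[(C)] The category of t-categories and continuous t-exact functors has filtered colimits, and the functors $\cC \mapsto \cC$ and $\cC \mapsto \cC^{\leq 0}$ to $\PrL$ preserve them \cite[Prop.~C.3.3.5, Rem.~C.3.1.5]{SAG}.
\end{itemize}

\section{Continuous adjoints}\label{sec:cat}

This section contains the two formal statements on which the theorem rests. Proposition~\ref{prop:anti} passes from bounded below objects to arbitrary ones, and Proposition~\ref{prop:colim} passes from the terms of a filtered system to its colimit.

\subsection{Anticompletion}
Below $\Hom$ denotes the mapping spectrum.

\begin{Proposition}\label{prop:anti}
Let $\cD$ be an anticomplete t-category.
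\begin{enumerate}
\item $\cD$ is generated under colimits by $\cD^+$.
\item If $x \in \cD^+$ and $\Hom(x,-)$ is almost continuous, then $x$ is compact.
\item If $\cC$ is anticomplete, $F \in \LFun^b(\cC,\cD)$, and $F^R$ is almost continuous, then $F^R$ is continuous.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{lem:lift}
Let $\pi: \cE \to \cD$ be a continuous functor from a presentable stable category to an anticomplete t-category. Suppose that $\pi^R$ is almost continuous and that the counit $\pi\pi^R \to \id$ is an isomorphism on $\cD^+$. Then $\pi$ has a continuous section $s$ such that the induced map $s \to \pi^R$ is an isomorphism on $\cD^+$.
\end{Lemma}

\begin{proof}
Set $\cE^{\leq 0} = \pi^{-1}(\cD^{\leq 0})$ and $\cE^{\geq 0} = \pi^R(\cD^{\geq 0})$. This is a t-structure: orthogonality holds by adjunction, and for any $x$ the fiber of $x \to \pi^R\tau^{\geq 1}\pi(x)$ lies in $\cE^{\leq 0}$. The functor $\pi$ is t-exact and restricts to an equivalence $\cE^{\geq 0} \cong \cD^{\geq 0}$, so the t-structure is accessible and $\bigcap \cE^{\geq n} = 0$. As $\pi^R$ is almost continuous, $\cE^{\geq 0}$ is closed under filtered colimits. The last two facts give right completeness, by the dual of \cite[Prop.~1.2.1.19]{HA}.

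Thus $\cE$ is a t-category and $\widehat{\cE} \cong \widehat{\cD}$. By \eqref{eq:anti}, $\id_\cD$ lifts to some $s \in \LFun^b(\cD,\cE)$. For $d \in \cD^+$ the map $s(d) \to \pi^R(d)$ lies in $\cE^+$ and is inverted by $\pi$, so it is an isomorphism.
\end{proof}

\begin{Lemma}\label{lem:approx}
Let $F: \cC \to \cD$ be a continuous functor from a presentable stable category to an anticomplete t-category. If $F^R$ is almost continuous, there is a continuous functor $G: \cD \to \cC$ and a map $\theta: G \to F^R$ which is an isomorphism on $\cD^+$.
\end{Lemma}

\begin{proof}
Let $\cE = \cC \times_\cD \cD^{\Delta^1}$ be the category of triples $(c,d,Fc \to d)$. It is presentable and stable, and its colimits are computed componentwise. The projection $\pi$ to $d$ has right adjoint $d \mapsto (F^Rd,\, d,\, FF^Rd \to d)$, so Lemma~\ref{lem:lift} applies. Let $\theta$ be the first component of $s \to \pi^R$.
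\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anti}]
(1) Let $\cE \subset \cD$ be the stable subcategory generated under colimits by $\cD^+$. It is presentable because $\cD^{\geq 0}$ is accessible. The right adjoint of its inclusion is the identity on $\cD^+$. By Lemma~\ref{lem:lift} the inclusion has a section, so $\cE = \cD$.

(2) Apply Lemma~\ref{lem:approx} to $- \otimes x: \Sp \to \cD$. Since $\theta_x$ is invertible, $\id_x$ lifts to $\Omega^\infty G(x)$. By the Yoneda lemma $\Map(x,-)$ is a retract of $\Omega^\infty G$, which preserves filtered colimits.

(3) We show that $F^R$ is a retract of the functor $G$ of Lemma~\ref{lem:approx}. Composition with $\theta$ and adjunction give a natural map
\[ t: \Map(c,Gd) \to \Map(Fc,d), \]
which is invertible for $d \in \cD^+$. As $F$ is bounded, it is invertible when $d = Fc'$ with $c' \in \cC^+$.

For continuous $P,Q: \cC \to \cC'$, let $\Ins(P,Q) = \cC \times_{\cC' \times \cC'} \cC'^{\Delta^1}$ be the category of pairs $(c,Pc \to Qc)$. Its mapping spaces are equalizers of the form $\Map(c,c') \rightrightarrows \Map(Pc,Qc')$. Using $t$ and $c \mapsto (c,\id_{Fc})$, form
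\[ \cE = \Ins(\id_\cC,GF) \times_{\Ins(F,F)} \cC. \]
An object of $\cE$ is an object $c$ with a map $\eta: c \to GFc$ and a homotopy $t(\eta) \simeq \id_{Fc}$. These are pullbacks along continuous functors, so $\cE$ is presentable and stable and $\pi: \cE \to \cC$ is continuous.

Let $c' \in \cC^+$. The invertibility of $t$ shows that there is an object $x'$ over $c'$. By the equalizer formula it also shows that $\Map_\cE(x,x') \cong \Map_\cC(\pi x,c')$ for every such $x'$ and every $x$. Hence $\pi\pi^R(c') \cong c'$, and every object over $c'$ is $\pi^R(c')$. For a filtered diagram $c_i$ in $\cC^{\geq 0}$ this applies to $\colim \pi^R(c_i)$, so $\pi^R$ is almost continuous.

By Lemma~\ref{lem:lift}, $\pi$ has a section. That is, there is a natural map $\eta: \id_\cC \to GF$ with $t(\eta_c) \simeq \id_{Fc}$. Let $\epsilon: FF^R \to \id$ be the counit, and set $\sigma_d = G(\epsilon_d) \circ \eta_{F^Rd}: F^Rd \to Gd$. By naturality $t(\sigma_d) \simeq \epsilon_d$, which says that $\theta_d\sigma_d \simeq \id$. Thus $\theta\sigma$ is invertible and $F^R$ is a retract of~$G$.
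\end{proof}

\subsection{Filtered colimits}
In this subsection categories are presentable and stable, and diagrams and their colimits are taken in $\PrL$. Nothing further is assumed about transition functors.

\begin{Proposition}\label{prop:colim}
Let $F: \cC \to \cD$ be a filtered colimit of functors $F_\alpha: \cC_\alpha \to \cD_\alpha$ with continuous right adjoints.
\begin{enumerate}
\item $F^R$ is continuous. If each $F_\alpha$ is fully faithful, so is $F$.
\item Suppose the $F_\alpha$ belong to a filtered system of adjointable squares $H_\alpha F'_\alpha \cong F_\alpha H'_\alpha$ in which each $F'^R_\alpha$ is also continuous. Then the colimit square is adjointable.
\end{enumerate}
\end{Proposition}

Write $d_{\alpha\beta}: \cD_\alpha \to \cD_\beta$ and $d_\alpha: \cD_\alpha \to \cD$ for the structure functors. Let $\Sect(\cD_\bullet)$ be the category of all sections of the associated coCartesian fibration. Its objects are systems $y_\alpha \in \cD_\alpha$ with compatible maps $d_{\alpha\beta}y_\alpha \to y_\beta$. It is presentable and stable, with termwise colimits \cite[Prop.~5.5.3.17]{HTT}.

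The colimit $\cD$ is the limit of the $\cD_\alpha$ along the $d^R_{\alpha\beta}$ \cite[Cor.~5.5.3.4, Thm.~5.5.3.18]{HTT}. So $y \mapsto (d^R_\alpha y)$ identifies $\cD$ with the full subcategory of sections for which every $y_\alpha \to d^R_{\alpha\beta}y_\beta$ is invertible. The left adjoint of this embedding is $L(y_\bullet) = \colim d_\alpha y_\alpha$. Hence $L$ exhibits $\cD$ as the quotient $\Sect(\cD_\bullet)/\ker L$, naturally in $\cD_\bullet$.

\begin{Lemma}\label{lem:kernel}
The kernel of $L$ is generated under colimits by the sections which vanish for all sufficiently large indices.
\end{Lemma}

\begin{proof}
These sections lie in the kernel by the formula for $L$. Evaluation at $\alpha$ has a left adjoint $j_\alpha$, where $j_\alpha(x)_\gamma$ is $d_{\alpha\gamma}x$ for $\gamma \geq \alpha$ and is zero otherwise. A section lies in $\cD$ exactly when it is right orthogonal to the cofibers of the maps $j_\beta(d_{\alpha\beta}x) \to j_\alpha(x)$, where $\alpha \leq \beta$ and $x$ runs over a set of generators of $\cD_\alpha$ closed under shifts. These cofibers therefore generate $\ker L$, and each vanishes at all indices $\geq \beta$.
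\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:colim}]
The $F_\alpha$ induce a functor $F_\bullet: \Sect(\cC_\bullet) \to \Sect(\cD_\bullet)$ which descends to $F$. Its right adjoint $F^R_\bullet$, unit, and counit are computed termwise, by the dual of \cite[Prop.~7.3.2.6]{HA}. So $F^R_\bullet$ is continuous and preserves eventually zero sections. By Lemma~\ref{lem:kernel} it descends to a continuous functor $\cD \to \cC$.

Precomposition with a localization is fully faithful, so the unit, counit, and triangle identities descend as well. The descended functor is thus $F^R$. If the termwise units are invertible, so is the descended one, which proves (1). In (2) the same discussion applies to $F'$. The Beck-Chevalley map of the colimit square is then descended from $H'_\bullet F'^R_\bullet \to F^R_\bullet H_\bullet$, which is termwise invertible.
\end{proof}

\section{Geometric stacks}\label{sec:geom}

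We next prove continuity and base change for geometric stacks (Proposition~\ref{prop:geom}). We then record two facts about closed immersions which are needed to pass to colimits.

\subsection{Continuity and base change}
Suppose for the moment that $k$ is an ordinary ring of finite global dimension. Let $X$ and $Z$ be geometric, with $Z$ truncated, and let $\cF \in \Coh(Z)$. On affine flat covers the functor $e_{\cF,X} = \mathrm{pr}_X^*(-) \otimes \mathrm{pr}_Z^*\cF$ is the tensor product over $k$ with a bounded complex. It is therefore bounded and lifts to $\IndCoh$. For $h: X \to Y$ of finite cohomological dimension, the mate of $(h \times \id)^*e_{\cF,Y} \cong e_{\cF,X}h^*$ is by (A) an isomorphism
\begin{equation}\label{eq:ext}
e_{\cF,Y}h_* \cong (h \times \id)_*e_{\cF,X}.
\end{equation}
It is functorial in the data, as passage to mates is \cite[Cor.~4.7.4.18]{HA}.

\begin{Proposition}\label{prop:geom}
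Coherent sheaves on a truncated geometric stack $X$ are compact in $\IndCoh(X)$. For geometric stacks we also have the following statements about $\IndCoh$.
\begin{enumerate}
\item If $f$ is proper and almost finitely presented, then $f^!$ is continuous. In a Cartesian square \eqref{eq:square} with $h$ of finite cohomological dimension, $h_*f'_* \cong f_*h'_*$ is adjointable.
\item In the situation of \eqref{eq:ext}, the functor $e^R_{\cF,X}$ is continuous and the Beck-Chevalley map $h_*e^R_{\cF,X} \to e^R_{\cF,Y}(h \times \id)_*$ is an isomorphism.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{lem:cech}
Let $W$ be a geometric stack, and let $R$ be a limit-preserving functor from $\QCoh(W)$ to a t-category $\cC$ which is left t-exact up to a shift. If $Rp_*$ is almost continuous for every $p: \Spec A \to W$, then $R$ is almost continuous.
\end{Lemma}

\begin{proof}
We may assume $R$ is left t-exact. Let $p_\bullet: \Spec A^\bullet \to W$ be the \v{C}ech nerve of a flat cover. By descent $R \cong \Tot(Rp_{\bullet *}p_\bullet^*)$. Each term is left t-exact and almost continuous, so the finite limits $\Tot_m$ are almost continuous. The fiber of $\Tot \to \Tot_m$ takes $\QCoh(W)^{\geq 0}$ into $\cC^{>m}$. Hence for a filtered diagram $\cG_i$ in $\QCoh(W)^{\geq 0}$, the fiber of $\colim R\cG_i \to R(\colim \cG_i)$ lies in $\cC^{>m}$ for every $m$. It vanishes by right completeness.
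\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
We first work in $\QCoh$. The functors $\Hom(\cF,-)$, $e^R_{\cF,X}$, and $f^!$ are right adjoints and are left t-exact up to a shift. Let $p$ be a map from $\Spec A$ to $X$, $X \times Z$, or $Y$ respectively. Passing to right adjoints in the compatibilities with $p^*$ gives
\begin{gather*}
\Hom(\cF,p_*-) \cong \Hom_A(p^*\cF,-), \qquad f^!p_* \cong p'_*f_A^!, \\
e^R_{\cF,X}\,p_* \cong (\mathrm{pr}_X\,p)_*\Hom_A((\mathrm{pr}_Z\,p)^*\cF,-),
\end{gather*}
where $f_A$ and $p'$ are the base changes of $f$ and $p$. Pushforward along the affine maps $p'$ and $\mathrm{pr}_X\,p$ is continuous, and $\Hom_A(M,-)$ is almost continuous when $M$ is almost perfect. By (B), $f_A^!$ is also almost continuous, since $\Hom(P,f_A^!-) \cong \Hom_A(f_{A*}P,-)$ for perfect $P$. Lemma~\ref{lem:cech} now shows that all three functors are almost continuous.

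A bounded functor and its right adjoint restrict to an adjunction between bounded below objects. On such objects the ind-coherent functors and Beck-Chevalley maps therefore agree with the quasi-coherent ones. The compactness and continuity claims follow from Proposition~\ref{prop:anti}(2) and (3). They apply equally to $f'$ and $e_{\cF,Y}$.

Both Beck-Chevalley maps are now maps between continuous functors. By Proposition~\ref{prop:anti}(1) it suffices to check them on bounded below objects, hence in $\QCoh$. There they are conjugate to $h^*f_* \to f'_*h'^*$ and $(h \times \id)^*e_{\cF,Y} \to e_{\cF,X}h^*$. The first is invertible by (A), and the second is the isomorphism from which \eqref{eq:ext} was obtained.
\end{proof}

\subsection{Closed immersions}
The first lemma shows that closed immersions of geometric stacks are proper and have t-exact, conservative pushforward. The second is needed because a fiber product of truncated stacks may fail to be truncated.

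\begin{Lemma}\label{lem:closed}
A geometric stack $W$ which agrees on ordinary rings with an ordinary affine scheme $\Spec R$ is affine. Hence so is any closed immersion of geometric stacks.
\end{Lemma}

\begin{proof}
Let $\Spec A^\bullet$ be the \v{C}ech nerve of a flat cover of $W$. Then $H^0(A^\bullet)$ is the \v{C}ech nerve of the faithfully flat map $R \to H^0(A^0)$. The coface maps of $A^\bullet$ are flat, so each $H^q(A^\bullet)$ is a descent datum. By classical descent it has the form $M^q \otimes_R H^0(A^\bullet)$, and its cosimplicial cohomology is $M^q$, concentrated in degree zero.

The spectral sequence of $B = \Tot A^\bullet$ thus degenerates and gives $H^q(B) \cong M^q$. So $B$ is connective, $H^0(B) \cong R$, and each $A^m$ is faithfully flat over $B$. The map $(A^0)^{\otimes_B(m+1)} \to A^m$ of flat $B$-algebras is an isomorphism on $H^0$, hence an isomorphism. Therefore $W$ and $\Spec B$ are both the colimit of $\Spec A^\bullet$.
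\end{proof}

\begin{Lemma}\label{lem:trunc}
For any geometric stack $W$, pushforward induces an equivalence
\[ \colim_n \IndCoh(\tau_{\leq n}W) \xrightarrow{\sim} \IndCoh(W). \]
\end{Lemma}

\begin{proof}
By (C) this is a t-exact functor of t-categories. On a flat cover one sees that $\QCoh(\tau_{\leq n}W)^{[-m,0]} \cong \QCoh(W)^{[-m,0]}$ for $n \geq m$. Passage to $m$-truncated objects preserves colimits in $\PrL$, so our functor is an equivalence in degrees $[-m,0]$ for all $m$. By right completeness it induces an equivalence of left completions. Both sides satisfy \eqref{eq:anti} for t-exact functors, the source because it is a colimit of categories which do. Continuous t-exact functors out of either side thus depend only on its left completion, and the claim follows from the Yoneda lemma.
\end{proof}

\section{Ind-geometric stacks}\label{sec:ind}

Here we check that the categories and functors in Theorem~\ref{thm:main} are filtered colimits of those in Proposition~\ref{prop:geom}. Everything follows from the compactness of truncated geometric stacks (Lemma~\ref{lem:compact}).

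\begin{Proposition}\label{prop:level}
Let $X \cong \colim X_\alpha$ be a presentation, with structure maps $i_\alpha$.
\begin{enumerate}
\item We have $\IndCoh(X) \cong \colim \IndCoh(X_\alpha)$ in $\PrL$, and for a reasonable presentation $\Coh(X) \cong \colim \Coh(X_\alpha)$. Pushforwards and external products are the colimits of their geometric counterparts. A sheaf $\cG$ is coconnective if and only if each $i_\alpha^!\cG$ is.
\item In the situation of Theorem~\ref{thm:main}(2), $X'$ is ind-geometric, and the square $h_*f'_* \cong f_*h'_*$ is a filtered colimit of squares of the kind in Proposition~\ref{prop:geom}(1).
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{lem:compact}
A filtered colimit $X$ of geometric stacks $X_\alpha$, taken in sheaves on truncated rings, is computed objectwise. For any truncated geometric stack $T$ we have $\Map(T,X) \cong \colim \Map(T,X_\alpha)$.
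\end{Lemma}

\begin{proof}
Let $\Spec A^\bullet$ be the \v{C}ech nerve of a flat cover of $T$. For some $n$ every $A^m$ is $n$-truncated, and $\Map(T,Y) \cong \Tot Y(A^\bullet)$ for any sheaf $Y$. Since $X_\alpha$ has affine diagonal, the path spaces of $X_\alpha(A^m)$ are spaces of algebra maps into $A^m$, so $X_\alpha(A^m)$ is $(n+1)$-truncated. Totalizations of $(n+1)$-truncated spaces are finite limits, and so commute with filtered colimits. Taking $T$ affine shows that the objectwise colimit, which clearly preserves finite products of rings, is a sheaf. Taking $T$ arbitrary gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
On ordinary rings the transition maps, and hence the $i_\alpha$, are monomorphisms. By Lemma~\ref{lem:compact} it follows that each $X_\alpha$ is a substack of $X$, and that every substack maps to some $X_\alpha$ by a closed immersion. Since $!$-pullback along a closed immersion is left t-exact, this gives the last claim of (1). If the presentation is reasonable then $i_\alpha$ is almost finitely presented, as one sees by taking the colimit of \eqref{eq:afp} for the maps $X_\alpha \to X_\beta$. By pasting pullback squares, a map to $X_\alpha$ is then almost finitely presented exactly when its composition with $i_\alpha$ is.

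The value at $X$ of each defining Kan extension depends, compatibly with colimits, on the presheaf which sends a truncated geometric stack $T$ to the space of allowed correspondences $T \leftarrow T' \to X$. The backward map is required to be geometric and of finite Tor-dimension, so $T'$ is truncated and geometric. The condition on the forward map can be checked on any factorization through an $X_\alpha$. By Lemma~\ref{lem:compact} this presheaf is the colimit of those represented by the $X_\alpha$, naturally in the diagram $X_\bullet$. This proves (1).

For (2), choose presentations of $X$, $Y$, and $Y'$, the first two reasonable. Consider the category of triples of indices equipped with lifts $X_\alpha \to Y_\beta \leftarrow Y'_\gamma$ of $f$ and $h$. By Lemma~\ref{lem:compact} it is filtered and its projections to the three index sets are cofinal: one chooses $\alpha$ and $\gamma$ first and then takes $\beta$ large (cf.\ \cite[Prop.~5.3.5.15]{HTT}). After reindexing, $f$ and $h$ are thus colimits of maps $f_\alpha: X_\alpha \to Y_\alpha$ and $h_\alpha: Y'_\alpha \to Y_\alpha$. By the first paragraph $f_\alpha$ is proper and almost finitely presented, and $h_\alpha$ is of finite cohomological dimension.

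Set $X'_\alpha = X_\alpha \times_{Y_\alpha} Y'_\alpha$. Then $X' \cong \colim X'_\alpha$, since the colimits are objectwise. For $\beta \geq \alpha$ the stack $X'_\alpha$ agrees on ordinary rings with $X_\alpha \times_{Y_\beta} Y'_\alpha$, so $X'_\alpha \to X'_\beta$ is a closed immersion. Hence $X' \cong \colim_{\alpha,n} \tau_{\leq n}X'_\alpha$ is a presentation. Now apply (1), and take the colimit over $n$ first using Lemma~\ref{lem:trunc}.
\end{proof}

\section{Coherent and ind-coherent sheaves}\label{sec:proof}

We now assemble the proof of Theorem~\ref{thm:main}.

\subsection{Relation to coherent sheaves}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $X \cong \colim X_\alpha$ be a reasonable presentation. By Proposition~\ref{prop:geom}, $\Coh(X_\alpha)$ consists of compact objects. So $\Phi_\alpha: \Ind(\Coh(X_\alpha)) \to \IndCoh(X_\alpha)$ is fully faithful and has a continuous right adjoint. By Proposition~\ref{prop:level} and the universal property of $\Ind$, the functor $\Phi$ in the theorem is the colimit of the $\Phi_\alpha$. The first claim follows from Proposition~\ref{prop:colim}(1).

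Now suppose each $X_\alpha$ is coherent, and let $p: \Spec A \to X_\alpha$ be a flat cover with $A$ coherent. A bounded $A$-module is almost perfect exactly when its cohomology modules are finitely presented over $H^0(A)$ \cite[Prop.~7.2.4.17]{HA}. Hence $\Coh(X_\alpha)$ is closed under truncation. It also contains the compact objects of $\QCoh(X_\alpha)^\heartsuit$, because on hearts $p^*$ has the colimit-preserving right adjoint $p_*$ and so preserves compactness.

The image of $\Phi_\alpha$ is stable and closed under colimits. It therefore contains the heart, then $\IndCoh(X_\alpha)^+$ by right completeness, and then everything by Proposition~\ref{prop:anti}(1). So each $\Phi_\alpha$ is an equivalence, and hence so is $\Phi$. Since truncation functors preserve filtered colimits, $\Phi_\alpha$ identifies the halves of the t-structures as claimed.

Finally, $\Coh(X)$ inherits a t-structure from the $\Coh(X_\alpha)$, and the ind-completions of its halves form a t-structure on $\Ind(\Coh(X))$ \cite[Lem.~C.2.4.3]{SAG}. A sheaf $\cG$ is coconnective for this t-structure if and only if $\Map(i_{\alpha*}\cF,\cG)$ is contractible for all $\alpha$ and all $\cF \in \Coh(X_\alpha)^{<0}$. This says that each $i_\alpha^!\cG$ is coconnective, that is, $\cG \in \IndCoh(X)^{\geq 0}$. The two t-structures thus coincide.
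\end{proof}

\subsection{Ind-proper $!$-pullback}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Proposition~\ref{prop:level}(2) the square $h_*f'_* \cong f_*h'_*$ is a filtered colimit of geometric ones. By Proposition~\ref{prop:geom}(1) these are adjointable, and the functors $f_\alpha^!$ and $f'^!_\alpha$ are continuous. Apply Proposition~\ref{prop:colim}.
\end{proof}

\subsection{External products and sheaf Hom}
From now on $k$ is an ordinary ring of finite global dimension. Products of truncated geometric stacks are then truncated, so a product of (reasonable) presentations is a (reasonable) presentation.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Choose a reasonable presentation $Z \cong \colim Z_\beta$ such that $\cF$ comes from a compatible system $\cF_\beta \in \Coh(Z_\beta)$. As in the proof of Proposition~\ref{prop:level}, write $h$ as a colimit of maps $h_\alpha: X_\alpha \to Y_\alpha$ of finite cohomological dimension. The square $e_{\cF,Y}h_* \cong (h \times \id_Z)_*e_{\cF,X}$ is the colimit of the squares \eqref{eq:ext} for $h_\alpha$ and $\cF_\beta$. Apply Propositions~\ref{prop:geom}(2) and~\ref{prop:colim}.
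\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
The functor $\cHom(\cF,-) = e^R_{\cF,X}\Delta_{X*}$ is continuous by (3). The map in the statement is by definition the composition
\[ f_*e^R_{\cF,X}\Delta_{X*}f^! \to e^R_{\cF,Y}(f \times \id_X)_*\Delta_{X*}f^! \to e^R_{\cF,Y}(\id_Y \times f)^!\Delta_{Y*} \cong e^R_{f_*\cF,Y}\Delta_{Y*}. \]
The first arrow is an isomorphism by (3). The second comes from the Beck-Chevalley map of the Cartesian square
\[
\begin{CD}
X @>{f}>> Y \\
@V{(f,\,\id_X)}VV @VV{\Delta_Y}V \\
Y \times X @>{\id_Y \times f}>> Y \times Y.
\end{CD}
\]
Its bottom arrow is an ind-proper, almost ind-finitely presented morphism of reasonable stacks. The diagonal $\Delta_Y$ is a colimit of affine morphisms, so it is of ind-finite cohomological dimension. The second arrow is therefore an isomorphism by (2).
\end{proof}

\end{document}
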